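# Splitting multigerms: codimension two in all dimensions and coranks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every complex multigerm of $\mathcal A_e$-codimension two, of any corank and in any pair of dimensions, is a Thom–Sebastiani sum of pieces involving one branch or one variable. We determine exactly which sums occur. In corank one we obtain a complete list of normal forms without repetitions, for all $n\le p$ and for all nice dimensions with $n>p$. We also prove a reduction theorem in every codimension, and classify the corank one multigerms of codimension three for $n=p\ge4$.

## 1. Introduction

All germs are holomorphic. A multigerm $f=\{f_1,\dots,f_r\}:(\mathbb C^n,S)\to(\mathbb C^p,0)$, with $n,p\ge1$, is assumed to have no submersive branch. "Corank one" means that every branch has corank at most one. Put
$$N(f)=\theta(f)/T\mathcal A_ef,\qquad c(f)=\dim N(f),\qquad s(f)=\dim N(f)/\mathfrak m_pN(f).$$
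Thus $c(f)$ is the $\mathcal A_e$-codimension, and $s(f)\le c(f)$ is the least number of parameters of a stable unfolding.

**Previous results.** Cooper, Mond and Wik Atique [CMW] showed that corank one multigerms of codimension one, in Mather's nice dimensions with $n\ge p-1$, are generated by augmentations and concatenations. Under the same restrictions, Oset Sinha, Ruas and Wik Atique [ORW1] showed that the simple multigerms of codimension two arise from monogerms and some special multigerms by a larger set of operations. Their theorem does not determine which generalised concatenations have codimension two, or when two constructions give the same class. To my knowledge it is still the best general result.

Explicit lists are known for curves and in low dimensions [KS, HK, OA, OR, ORW2], and for corank one monogerms with $p\le n+1$ [Go, HW]. In [ORW3] it is proved that corank one monogerms of codimension two are simple if $(n+1,p+1)$ is nice, and the authors expect the same for multigerms. That paper also gives a corank two germ of codimension two with a modulus, so no finite list exists in general.

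**New results.**

- Theorem 1 reduces any multigerm of codimension $c$ to a core with at most $c^2$ branches.
- Theorem 2 is a necessary and sufficient structure theorem in codimension two. It has no hypothesis on corank, dimensions or simplicity.
- Theorem 3 lists the corank one classes of codimension two, each exactly once. It covers the range of [ORW1] and all $n\le p$. It also proves the simplicity statement above for multigerms.
- Theorem 4 lists the corank one classes of codimension three for $n=p\ge4$, and shows that complete splitting fails there.

In higher corank, and for non-simple function types, Theorem 2 reduces the classification to data on single branches, which we do not enumerate. We do not treat real forms.

We use Damon's description of germs as sections of stable maps [Da], written with equations as in [HW]. The main point is to split the equations into summands that need not themselves define map germs.

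## 2. Statements

### Models

Fix $\ell=p-n$. Each branch of a multigerm of finite codimension is an unfolding of a $\mathcal K$-finite germ $g:(\mathbb C^a,0)\to(\mathbb C^b,0)$ with $dg(0)=0$ and $b-a=\ell$. The $\mathcal K$-class of $g$ is the *type* of the branch.

For each type fix $g$ and a complement $V\subset\mathcal O_a^b$ to $T\mathcal K_eg$, and put $\Phi(y,v)=g(y)+v(y)$. Let $L$ be the module of vector fields $\eta$ on $V$ that lift to the manifold $\{\Phi=0\}$. This means that
$$\eta\Phi=\xi\Phi+M\Phi\tag{1}$$
for some $\xi=\sum\xi_j(y,v)\partial_{y_j}$ and some matrix $M(y,v)$. These fields vanish at $0$ (Proposition 5). Their linear parts form a Lie algebra $\mathfrak g\subset\operatorname{End}V$.

For a list of $r\ge0$ types and $d\ge0$ *free variables* $z_j$, put
$$V=\prod V_i,\qquad \mathfrak g=\bigoplus\mathfrak g_i,\qquad Z=V\times\mathbb C^d,\qquad Z_i=\{(y,v,z):\Phi_i(y,v_i)=0\}.$$
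Let $(\mathcal O,\mathfrak m)$ be the local ring of $(Z,0)$, and let $\mathcal L$ be the $\mathcal O$-module generated by the $L_i$ and the $\partial_{z_j}$.

A *model* is a germ $H:(Z,0)\to(\mathbb C^s,0)$, $s\ge1$, with $\partial_zH(0)=0$. Put
$$T(H)=\mathcal LH+(H)\mathcal O^s,\qquad \tau(H)=\dim\mathcal O^s/T(H).$$
For $s=1$ let $\mu(H)=\dim\mathcal O/\mathcal LH\le\infty$ be the Bruce–Roberts number [BR].

Write $\lambda=\sum\lambda_i$ for the linear part of $H$, where $\lambda_i\in\operatorname{Hom}(V_i,\mathbb C^s)$. Let $e_i$ be the codimension of $\lambda_i\mathfrak g_i=\{\lambda_i\circ X:X\in\mathfrak g_i\}$ in $\operatorname{Hom}(V_i,\mathbb C^s)$. We call $\lambda_i$, or the $i$-th branch, *nondegenerate* if $e_i=0$.

A model is *admissible* if $r\ge1$ and $H$ pulls back to a submersion on every $Z_i$. Equivalently, for each $i$, the restriction of $\lambda$ to $\{v:v_i(0)=0\}$ is surjective. An admissible model defines a multigerm $f_H$. Its branches are the projections
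$$Z_i\cap\{H=0\}\longrightarrow\{H=0\},$$
and its target has dimension $p=\dim V+d-s$.

The *sum* of two models with the same $s$ is $(H\oplus H')(x,x')=H(x)+H'(x')$. A model is *elementary* if $r+d=1$.

Sums include the classical operations. Let $H$ be admissible with $s=1$. Then $H\oplus q(z)$ is an augmentation, and $H\oplus H'$ is a binary concatenation if $H'$ is admissible. If $t$ is the coordinate of the space $V$ of a fold or an immersed hypersurface, then $H\oplus t$ is a monic concatenation and $H\oplus t^2$ is an "augmentation and concatenation" in the sense of [ORW1].

### Arbitrary corank

A *core* is a model with no nondegenerate branch and, if $s=1$, with $H(0,z)\in\mathfrak m^3$.

**Theorem 1.** *Let $0<c=c(f)<\infty$ and $s=s(f)$. Then $f$ is $\mathcal A$-equivalent to $f_H$, where*
$$H=H_0\oplus\lambda_1\oplus\dots\oplus\lambda_k\oplus z_1^2\oplus\dots\oplus z_j^2 .$$
*Here $H_0$ is a core with $\tau(H_0)=c$, with at most $c+s(s-1)\le c^2$ branches and at most $c-1$ free variables. The $\lambda_i$ are nondegenerate linear maps on the remaining branches, and any choice of them gives the same class. Squares occur only if $s=1$. If $n\ge p$, then $(s-1)p\le c$.*

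**Theorem 2.** *A multigerm has codimension two if and only if it is $\mathcal A$-equivalent to $f_H$ for an admissible sum $H=h_1\oplus\dots\oplus h_k$ of elementary models of one of the following kinds.*

- **(a)** *$s=1$, $\tau(h_1)=2$, and $\mu(h_j)=1$ for $j\ge2$.*
- **(b)** *$s=1$, $\mu(h_1)=2$, $\tau(h_2)=1<\mu(h_2)$, and $\mu(h_j)=1$ for $j\ge3$.*
- **(c)** *$s=2$, $d=0$, and $H=\lambda$ is linear with*
$$\lambda\mathfrak g+\mathfrak{gl}_2\lambda=\operatorname{Hom}(V,\mathbb C^2).\tag{$*$}$$

*For each list of types there is at most one class of kind (c).*

### Corank one

The type $A_{m-1}$ has $\Phi=(P,Q_1,\dots,Q_\ell)$, where
$$P=y^m+\sum_{i=2}^mu_iy^{m-i},\qquad Q_j=\sum_{i=1}^mw_{j,i}\,y^{m-i}.$$
If $\ell\le0$, there are no $Q_j$, and the squares of $-\ell$ new variables are added to $P$. We require $m\ge2$, except that for $\ell\ge1$ we allow $m=1$. This is the immersion $A_0$, where $y=P$ can be eliminated.

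For $\ell\ge0$ these are all the corank one types. For $\ell<0$ the corank one types are the isolated function singularities. For $D_k,E_6,E_7,E_8$ we take $g$ weighted homogeneous and $V$ spanned by monomials, and we write $\rho$ for the coefficient of the monomial of highest weight.

*Coordinates that do not exist are read as zero.* Primes refer to a second or third branch. Define elementary models
$$\begin{aligned}h^0&=u_2+w_{1,1}&&(h^0=\rho\text{ for types }D,E),\\ h^{\rm I}&=u_3+u_2^2+w_{1,1}&&(\text{type }A_{m-1},\ m\ge2),\\ h^{\rm II}&=u_2+w_{1,1}^2&&(\text{type }A_{m-1},\ \ell=1).\end{aligned}$$
A *suspension* of a model with $s=1$ is its sum with any number of models $h^0$, of any of these types, and any number of squares. The suspensions appearing below are admissible unless their linear part is zero or is a single coordinate $u_m$ or $w_{1,m}$.

Call a partition $\mathbf k=(k_1\ge k_2\ge\cdots)$ *small* if $\sum k_i\le4$ and $\mathbf k\ne(1,1,1,1)$. For small $\mathbf k$ and types $A_{k_1},A_{k_2},\dots$ define $\Lambda_{\mathbf k}$ as follows.

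| $\mathbf k$ | $\Lambda_{\mathbf k}$ |
|---|---|
| empty | $(0,0)$ |
| $(k)$ | $(u_2+u_4,\ u_3)$ |
| $(k,1)$ or $(k,1,1)$ | $(u_2+u_2',\ u_3+u_2'+u_2'')$ |
| $(2,2)$ | $(u_2+u_3',\ u_3+u_2')$ |

**Theorem 3.** *Fix $(n,p)$ and consider the corank one multigerms of codimension two. If $n>p$, assume that the branches have types $A$, $D$ or $E$; this is automatic in the nice dimensions. The $\mathcal A$-classes are exactly the $f_H$ with $\dim V+d-s=p$ and with $H$ in the following list.*

1. *The admissible suspensions of $z^3$, of $h^{\rm I}$ and of $h^{\rm II}$.*
2. *For $\ell\le0$: types $A_{k_i}$ with $\mathbf k$ small, and $H=\Lambda_{\mathbf k}$.*
3. *For $\ell=1$: types $A_2$, $A_3$, $A_1A_0$ or $A_2A_0$, and $H=(u_2+w_{1,1},\ u_3+w_{1,1}+w'_{1,1})$.*
4. *For $\ell\ge2$: types $A_{k_i}$ with $\mathbf k$ small, together with any number of $A_0$, and $H=\Lambda_{\mathbf k}+\sum_{\text{branches}}(w_{1,1},w_{2,1})$.*

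*In items 2–4, $d=0$. Up to renumbering the branches, each class occurs once. All these multigerms are simple.*

For example, take $\ell=0$ and two branches $A_2$. The model $(u_3+u_2^2)\oplus u_2'$ gives the bigerm $T^1_{22}$ of [ORW1]. Its first summand is not admissible.

If $\operatorname{par}(k)$ is the number of partitions of $k$, the number of classes for $n=p\ge3$ is
$$\sum_{k=2}^{p}\operatorname{par}(k)+\sum_{k=3}^{p+1}\sum_{j=0}^{k-1}\operatorname{par}(j).$$
This equals $16,33,59$ for $p=3,4,5$.

**Theorem 4.** *Let $n=p\ge4$. The corank one classes of codimension three are given, each once, by the admissible suspensions with $\dim V+d=p+1$ of the following cores.*

| Types | Core |
|---|---|
| none | $z^4$ |
| $A_1$ | $zu_2+z^3$ |
| $A_k$, $k\ne2$ | $u_3+u_2^3$ |
| $A_2$ | $u_2^2+u_3^2$ |
| $A_2A_1$ | $u_3+u_2u_2'+(u_2')^2$ |
| $A_2A_2$ | $u_3+u_3'+u_2u_2'$ |

*The classes in the last two rows are not given by any sum of elementary models.*

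## 3. Multigerms and models

The following is a form of the results of Mather and Damon [Ma, Da]. We include the derivation.

**Proposition 5.**

1. *Every field in $L$ vanishes at $0$. The algebra $\mathfrak g$ consists of the maps $v\mapsto\xi_0v+M_0v \bmod T\mathcal K_eg$, where $\xi_0$ is a vector field and $M_0$ is a matrix of functions on $(\mathbb C^a,0)$ with $\xi_0g+M_0g=0$.*
2. *Every $f$ with $0<c(f)<\infty$ is $\mathcal A$-equivalent to some $f_H$.*
3. *$N(f_H)\cong\mathcal O^s/T(H)$, so $c(f_H)=\tau(H)$ and $s(f_H)=s$. The natural map $\kappa_i:T_0\mathbb C^p\to\theta(f_i)/T\mathcal K_ef_i$ is identified with the projection to $V_i$.*

*Proof.* For one type, let $\mathcal M$ be the quotient of $\mathcal O_{y,v}^b$ by $(\Phi)\mathcal O_{y,v}^b$ and the $\partial_{y_j}\Phi$. Then $\mathcal M/\mathfrak m_V\mathcal M=V$. By the preparation theorem, $\eta\mapsto\eta\Phi$ gives an exact sequence
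$$0\to L\to\theta_V\to\mathcal M\to0.\tag{2}$$
The map onto $\mathcal M$ is an isomorphism modulo $\mathfrak m_V$, so $L\subset\mathfrak m_V\theta_V$.

The terms of degree $0$ and $1$ in $v$ in (1) show that every linear part has the stated form. Conversely, let $(\xi_0,M_0)$ be given, and write $v=\sum v_j\epsilon_j$ in a basis of $V$. By (2), choose $\eta^j$ with $\eta^j\Phi=\xi_0\epsilon_j+M_0\epsilon_j$ in $\mathcal M$. Then $\eta=\sum v_j\eta^j$ satisfies $\eta\Phi=\xi_0\Phi+M_0\Phi=0$ in $\mathcal M$, and it has the required linear part.

Now write a branch $f_i$ as $(y,x')\mapsto(G(y,x'),x')$ with $G(y,0)=g_i$. Then $G(y,x')-x''$ is a deformation of $g_i$ over the target. Since $\Phi_i$ is $\mathcal K$-versal, there is $\gamma_i:(\mathbb C^p,0)\to(V_i,0)$ such that $f_i$ is right equivalent to the projection $\{\Phi_i(y,\gamma_i(x))=0\}\to\mathbb C^p$.

The module $\theta(f_i)/tf_i(\theta_n)$ is the normal module of this submanifold modulo the images of the $\partial_{y_j}$. So it equals $\gamma_i^*\mathcal M_i$. With $\gamma=(\gamma_1,\dots,\gamma_r)$, sequence (2) gives
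$$N(f)=\theta(\gamma)\big/\big(t\gamma(\theta_p)+\textstyle\sum\gamma^*L_i\big),\qquad \kappa_i=d\gamma_i(0).$$

If $f$ is unstable, $\gamma$ is therefore not a submersion. Let $d=\dim\ker d\gamma(0)$, and choose $z:(\mathbb C^p,0)\to(\mathbb C^d,0)$ so that $(\gamma,z)$ is an embedding. Its image has tangent space $\operatorname{im}d\gamma(0)\times\mathbb C^d$, so it is defined by a submersive model $H$. This model is admissible, and $f\sim f_H$. Applying $dH$ identifies the quotient above with $\mathcal O^s/T(H)$. The same computation applies to any admissible $H$. Finally $T(H)\subset\mathfrak m\mathcal O^s$, which gives $s(f_H)=s$. ∎

We also use the following known fact [Lo, Chapter 6]: if $\ell\le0$, then $L$ is free of rank $\dim V$. In particular,
$$\dim\mathfrak g\le\dim V\qquad(\ell\le0).\tag{3}$$

Write $H\sim H'$ if $H'=U\cdot(H\circ\psi)$, where $U$ is an invertible matrix of functions and $\psi$ is an automorphism of $(Z,0)$ that lifts to every $Z_i$. Such a $\psi$ preserves $\mathcal L$, since $\mathcal L$ is the module of fields that lift to all the $Z_i$. Hence $\sim$ preserves being a model, admissibility, $\tau$, and the $\mathcal A$-class of $f_H$.

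Define $T^0(H)$ in the same way as $T(H)$, with $\mathfrak m\partial_{z_j}$ in place of $\partial_{z_j}$. Integration of vector fields gives the usual Thom–Levine criterion. Let $H_t$ be a holomorphic family over a connected open subset of $\mathbb C$. If $\partial_tH_t\in T^0(H_t)$, with coefficients locally holomorphic in $t$, then all the $H_t$ are equivalent.

## 4. Splitting

The first lemma uses the argument of Mather and Yau [MY].

**Lemma 6.** *If $T^0(H)=T^0(H')$, then $H\sim H'$.*

*Proof.* Call this module $T$, and put $H_t=(1-t)H+tH'$. The natural generators of $T^0(H_t)$ lie in $T$ and are affine in $t$. They span $T/\mathfrak mT$ for $t=0,1$, hence for all $t$ outside a finite set that avoids $0$ and $1$. Near each such $t$, Nakayama's lemma shows that they generate $T$ over the ring of functions of $(v,z,t)$. Since $\partial_tH_t=H'-H\in T$, the criterion applies. ∎

Part (2) of the next lemma is a relative version of Houston's characterisation of augmentations [Ho].

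**Lemma 7.** *Write $H=H(v,x)$, where $v\in V_i$ and $x$ denotes all the other variables.*

1. *If $\lambda_i$ is nondegenerate, then $H\sim\lambda'(v)+H(0,x)$ for every nondegenerate $\lambda'\in\operatorname{Hom}(V_i,\mathbb C^s)$.*
2. *If $s=1$ and $\lambda_i\mathfrak g_i+\mathbb C\lambda_i=V_i^*$, then $H\sim\lambda_i(v)+h(x)$ for some model $h$.*
3. *Let $G$ be a sum of nondegenerate linear maps and, if $s=1$, squares. Then $\tau(H_0\oplus G)=\tau(H_0)$, and $H_0\sim H_0'$ implies $H_0\oplus G\sim H_0'\oplus G$.*

*Proof.* (1) Put $H_t=(1-t)H+t(\lambda'(v)+H(0,x))$, and let $\mathfrak n$ be the ideal $(v)$. Both $\partial_tH_t$ and $L_iH_t$ lie in $\mathfrak n\mathcal O^s$. The image of $L_iH_t$ in
$$\mathfrak n\mathcal O^s/\mathfrak{mn}\mathcal O^s=\operatorname{Hom}(V_i,\mathbb C^s)$$
is $((1-t)\lambda_i+t\lambda')\mathfrak g_i$. This is the whole space for $t$ outside a finite set that avoids $0$ and $1$. Apply Nakayama's lemma and the criterion.

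(2) Put $R=H-\lambda_i(v)$ and $K=\lambda_i(v)+tR+\zeta$, where $\zeta$ is a new variable. Work near $(v,x,\zeta,t)=(0,0,0,t_0)$. By hypothesis, the differentials in $v$ of $K$ and of the elements of $L_iK$ span $V_i^*$. By the implicit function theorem, every function is congruent modulo $(K,L_iK)$ to one that is independent of $v$. Thus
$$R=\chi(x,\zeta,t)+\eta K+\varphi K,$$
where $\varphi$ is a function and $\eta$ lies in the module generated by $L_i$. Evaluating on the $t$-axis gives $\chi(0,0,t)=0$.

The field $\partial_t-\chi\partial_\zeta-\eta$ preserves the ideal $(K)$ and is tangent to the $t$-axis. Its flow fixes $x$, lifts to every branch, and changes $\zeta$ by an invertible transformation depending only on $(x,t)$. So it permutes the graphs $\zeta=h(x)$ with $h(0)=0$. Therefore the set of equivalence classes
$$\{[\lambda_i(v)+tR+h(x)]:h(0)=0\}$$
is locally constant in $t$. Comparing $t=1$ with $t=0$ proves (2).

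(3) The module $T(H_0\oplus G)$ contains $\mathcal O^s$ times each variable of $G$. This gives the first claim. If $H_0'\sim H_0$, then $H_0'\oplus G\sim H_0+UG$, where $U$ is invertible and depends only on the variables of $H_0$. Absorb $U$ into the squares by rescaling their variables, and apply (1) to each branch of $G$. ∎

**Proof of Theorem 1.** Choose a model $H$ for $f$. Split off the nondegenerate branches by Lemma 7(1). If $s=1$, split off squares by the Morse lemma with parameters, which changes only the free variables. What remains is a core $H_0$, and $\tau(H_0)=c$ by Lemma 7(3).

For any model, the image of $T(H)$ in $\mathfrak m\mathcal O^s/\mathfrak m^2\mathcal O^s$ is spanned by $\lambda\mathfrak g$, by $\mathfrak{gl}_s\lambda$, and by the $d$ elements $\partial_{z_j}H$. Hence
$$\tau(H)\ge s+\sum e_i+(s-1)d-s^2.\tag{4}$$
In a core every $e_i\ge1$, so (4) bounds the number of branches.

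Put $q(z)=H_0(0,z)$, and let $d_0$ be the number of free variables of $H_0$. Setting $v=0$ gives $c\ge\tau(q)$. If $s=1$, then $T(q)\subset\mathfrak m^2$, so $\tau(q)\ge1+d_0$. If $s\ge2$, then $q$ has no linear part, so $\tau(q)\ge s+(s-1)d_0$. In both cases $d_0\le c-1$.

If $n\ge p$, then $e_i\ge(s-1)\dim V_i$ by (3). Apply (4) to the full model, where $\dim V+d=p+s$. This gives $c\ge(s-1)p$. ∎

## 5. Proof of Theorem 2

**The case $s=2$.** Here $\tau(H)=2$ means $T(H)=\mathfrak m\mathcal O^2$. Setting $v=0$ as above gives $\tau(H)\ge2+d$, so $d=0$. By Nakayama's lemma, $T(H)=\mathfrak m\mathcal O^2$ is then equivalent to $(*)$. By Lemma 6, all models on $V$ whose linear part satisfies $(*)$ are equivalent. This proves the statements about kind (c).

**The case $s=1$.** Let $H$ be a core with $\tau(H)<\infty$ and $d\le1$. Put $q=H(0,\cdot)$ and
$$\delta=\dim V^*/(\lambda\mathfrak g+\mathbb C\lambda).$$
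Then $\delta=\sum e_i$ if $\lambda\in\lambda\mathfrak g$, and $\delta=\sum e_i-1$ otherwise. We claim that
$$\tau(H)\ge\tau(q)+\delta,\tag{5}$$
where $\tau(q)=1$ if $d=0$.

For $d=0$, reduce modulo $\mathfrak m^2$. For $d=1$, we may take $q=z^{k+1}$ with $k=\tau(q)$. Then $T(H)$ lies in the ideal $J=(v,z^k)$, which has colength $k$. Its image in $J/\mathfrak mJ=V^*\oplus\mathbb Cz^k$ is spanned by $\lambda\mathfrak g$, $\lambda$ and $\partial_zH$. This proves (5).

Next let $h,h'$ be models with $\tau(h)=1$. Write $B(h)=\mathcal O/\mathcal Lh$. The maximal ideal of $B(h)$ is generated by $h$, so $B(h)=\mathbb C\{t\}/(t^{\mu(h)})$ with $t=h$, where $t^\infty=0$. Eliminating $t$ gives
$$\tau(h\oplus h')=\dim B(h')\big/\big((h')^{\mu(h)}\big).\tag{6}$$
So summands with $\mu=1$ do not change $\tau$. Also, $\tau(h\oplus h')=2$ if $\mu(h)\ge2$ and $\mu(h')=2$. Hence the sums (a) and (b) have $\tau=2$.

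Conversely, by Theorem 1 it suffices to treat a core $H$ with $\tau(H)=2$. It has $d\le1$ and $r+d\ge1$. If it is elementary, we are in case (a). Otherwise (5) leaves two possibilities:

- $d=1$, $r=1$ and $\delta=0$;
- $d=0$, $r=2$, $e_1=e_2=1$ and $\lambda\notin\lambda\mathfrak g$.

In both cases some branch satisfies $\lambda_i\mathfrak g_i+\mathbb C\lambda_i=V_i^*$. By Lemma 7(2), $H\sim h\oplus h'$ with $h,h'$ elementary and $\tau(h)=1<\mu(h)$.

If $\mu(h')=2$, we are in case (b). Otherwise, by (6), $(h')^{\mu(h)}$ generates a nonzero ideal of colength two in $B(h')$. This ideal lies in the square of the maximal ideal, so it equals that square. By Nakayama's lemma it does not lie in the cube. Hence $\mu(h)=2$, and $h'$ generates the maximal ideal, so that $\tau(h')=1$. This is case (b) with the roles exchanged. Lemma 7(3) restores the summands that were split off. ∎

## 6. Single branches of corank one

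In this section $h$ is a model with $r=s=1$ and $d=0$, with linear part $\lambda$, and $e=e_1$. For $\ell\le1$ the normal forms below are known from the monogerm classifications [Go, HW]. We give uniform proofs.

### Function types

Let $g$ be a weighted homogeneous function, with Euler field $E$ normalised by $Eg=g$. Identify $V$ with the Milnor algebra, and let $\rho$ be the coefficient of the socle.

A field that annihilates $g$ has coefficients in the Jacobian ideal, because the partial derivatives form a regular sequence. So Proposition 5 gives
$$\mathfrak g=\{\varphi\,(E-1):\varphi\in V\}.\tag{7}$$

If $g$ is simple, all weights in $V$ are less than $1$. Thus $E-1$ is invertible and $\dim\mathfrak g=\dim V$. Give the coordinates of $V$ the weights that make $\Phi$ homogeneous. Then $L$ is graded and free of rank $\dim V$. It therefore has a homogeneous basis $\eta_\varphi$, indexed by the basis monomials $\varphi$, where $\eta_\varphi$ has linear part $\varphi(E-1)$ and the same weight as $\varphi$. We extend this notation linearly in $\varphi$.

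**Lemma 8.** *For types $D$ and $E$, the form $\rho$ is nondegenerate, and every degenerate $h$ has $\tau(h)\ge3$.*

*Proof.* The pairing $(\sigma,v)\mapsto\rho(\sigma v)$ is perfect, so $\lambda=\rho(\sigma\,\cdot)$ for a unique $\sigma\in V$. By (7), $e=\dim V/(\sigma)$. In particular $\rho$ is nondegenerate.

Suppose that $\sigma$ is not a unit and $\tau(h)\le2$. Since $V$ has embedding dimension two, $e\ge2$. By (5), $e=2$, $\lambda\notin\lambda\mathfrak g$ and $\tau(h)=2$. Both $\lambda$ and $\lambda\mathfrak g$ vanish on the socle. Hence $T(h)$ is generated by $\rho^2$ and the coordinates other than $\rho$.

Write $\rho^2\equiv th+\eta_\varphi h$ modulo $\mathfrak mT(h)$, with $t\in\mathbb C$ and $\varphi\in V$. Comparing linear parts gives $t=0$ and $\sigma\varphi=0$. Since $e=2<\dim V$, we have $\sigma\neq0$, so $\varphi(0)=0$. Thus $\eta_\varphi$ strictly raises the weighted order.

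After rescaling, the weights of the coordinates are the degrees of the Weyl group. For $D_k$ they are $2,4,\dots,2k-2$ and $k$. For $E_6,E_7,E_8$ the two smallest are $(2,5)$, $(2,6)$ and $(2,8)$. In each case $\rho$ is the only coordinate of weight less than $4$, and it has weight $2$. So $h$ has weighted order at least $4$, and $\eta_\varphi h$ has no $\rho^2$ term. No element of $\mathfrak mT(h)$ has one either, a contradiction. ∎

*Remark.* Kind (b) does occur. For $g=y_1^3+y_2^3+y_3^3$, formula (7) shows that $\rho\mathfrak g$ is the annihilator of the socle. So $\tau(\rho)=1<\mu(\rho)$, and $z^3\oplus\rho$ is of kind (b).

### Type $A_{m-1}$

Write elements of $V$ as $(\pi,Q)$, where $\pi=\sum u_iy^{m-i}$ is taken modulo $y^{m-1}$ and $Q=(Q_j)$ modulo $y^m$. By Proposition 5, or by (7) if $\ell<0$, the algebra $\mathfrak g$ consists of the maps
$$(\pi,Q)\longmapsto\Big(\varphi\,(y\partial_y-m)\pi+\sum\nu_jQ_j,\ \ \varphi\,y\partial_yQ+MQ\Big).\tag{8}$$
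Here the functions $\varphi(y)$, $\nu_j(y)$ and the $\ell\times\ell$ matrix $M(y)$ are arbitrary. This also holds for $m=1$, where $\mathfrak g=\mathfrak{gl}_\ell$. The action on coordinates is as follows:

- $\varphi=-y^k$ sends $u_i$ to $(i+k)u_{i+k}$, and $w_{j,i}$ to a multiple of $w_{j,i+k}$;
- $\nu_j=y^k$ sends $u_i$ to $w_{j,i+k}$;
- an entry $y^k$ of $M$ in position $(j',j)$ sends $w_{j',i}$ to $w_{j,i+k}$.

The module $L$ contains the two Euler fields
$$\eta_0=\sum iu_i\partial_{u_i}+\sum iw_{j,i}\partial_{w_{j,i}},\qquad \eta_w=\sum w_{j,i}\partial_{w_{j,i}}.$$

**Lemma 9.** *For type $A_{m-1}$, the form $h^0$ is nondegenerate, and $\tau(h)=1$ implies $\mu(h)=1$. Moreover, $\tau(h)=2$ if and only if $h\sim h^{\rm I}$ or $h\sim h^{\rm II}$.*

*Proof.* Let $\alpha$ be the least $i$ such that $u_i$ occurs in $\lambda$. Let $\beta$ be the least $i$ such that $u_i$ or some $w_{j,i}$ occurs in $\lambda$. Use the value $m+1$ if there is no such $i$. The action above is triangular, so
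$$\lambda\mathfrak g=\langle u_i\ (i\ge\alpha),\ w_{j,i}\ (i\ge\beta)\rangle,\qquad e=\alpha-2+\max(\ell,0)(\beta-1).$$
Thus $h^0$ is nondegenerate, and always $\lambda\in\lambda\mathfrak g$. By (5), $\tau(h)\ge1+e$. Since $e=0$ gives $\mu(h)=1$, the first assertion follows.

If $\tau(h)=2$, then $e=1$ and $T(h)=\lambda\mathfrak g+\mathfrak m^2$. There are two possibilities. Either $\lambda\mathfrak g$ is spanned by all the coordinates except $u_2$, or $\ell=1$ and it is spanned by all except $w_{1,1}$.

The linear parts of $h^{\rm I}$ and $h^{\rm II}$ realise these two cases. Applying the Euler fields gives $u_2^2\in T(h^{\rm I})$ and $w_{1,1}^2\in T(h^{\rm II})$. So both have $\tau=2$, and Lemma 6 finishes the proof. ∎

## 7. Proof of Theorem 3

**Nice dimensions.** Let $n>p$. By Theorem 1, $s=2$ forces $p\le2$. So every branch has Tjurina number $\dim V_i\le\max(p+1,4)$.

In the nice dimensions, $p\le7$ if $n=p+1$, and $p\le6$ if $n\ge p+2$ [Ma]. A non-simple function deforms to one of $P_8,X_9,J_{10}$ [AGV]. Its Tjurina number is therefore at least $8$, and at least $9$ in two variables. Hence all branches have type $A$, $D$ or $E$.

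**The case $s=1$.** Lemmas 8 and 9 exclude kind (b). In kind (a) they show that $h_1$ is equivalent to $z^3$, $h^{\rm I}$ or $h^{\rm II}$. With Lemma 7 this gives exactly item 1.

It remains to separate these classes. The list of types is an invariant, and it determines $d$. Let $\mathfrak a=\operatorname{Ann}N(f)$, so that $\mathcal O_p/\mathfrak a=\mathcal O/T(H)$. Let $\Theta\subset T_0\mathbb C^p$ be the Zariski tangent space of the subscheme defined by $\mathfrak a$.

For a suspension of $z^3$, every $\kappa_i(\Theta)$ is zero. For a suspension of $h^{\rm I}$ or $h^{\rm II}$, $\kappa_i(\Theta)$ is nonzero exactly for the branch of the core. On that branch, $\mathcal O_n/f_i^*\mathfrak a$ is respectively
$$\mathbb C\{y,t\}/(t^2,\ y^m+ty^{m-2})\qquad\text{or}\qquad\mathbb C\{y,t\}/(t^2,\ y^m,\ ty^{m-1}).$$
These have lengths $2m$ and $2m-1$. So item 1 has no repetitions.

**The case $s=2$.** By Theorem 2, we must find the lists of types that admit a solution of $(*)$, and give one solution for each.

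Any solution is admissible. Indeed, the solutions form a Zariski open set of mutually equivalent models. The subspace $\{v_i(0)=0\}$ has dimension at least $p+2-\max(1,\ell+1)\ge2$, so a generic $\lambda$ is admissible.

We use the following observation about a $\mathfrak g$-invariant subspace $V'\subset V$. If $\lambda$ satisfies $(*)$, then so does $\lambda|_{V'}$ for the induced action. The converse holds if $\lambda\mathfrak g\supset\operatorname{Hom}(V/V',\mathbb C^2)$.

*Suppose $\ell\le0$.* We solve $(*)$ for all lists of types, with no condition on $p$. By (3), $(*)$ forces $\dim V\le4$. If $\dim V=4$, it says that $\lambda$ has rank two and that no nonzero $X\in\mathfrak g$ preserves the plane $\Pi\subset V^*$ spanned by the components of $\lambda$.

This fails for four branches $A_1$, because $\mathfrak g$ contains the identity.

It also fails for $D_4$. Let $\mathfrak r$ be the maximal ideal of the Milnor algebra. By (7), $\mathfrak g$ acts by scalars on $\mathfrak r/\mathfrak r^2$. So the image of $\ker\lambda\cap\mathfrak r$ in $\mathbb P(\mathfrak r/\mathfrak r^2)$ is a nonconstant rational invariant of $\lambda$, and there is no open orbit.

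Only the small partitions remain. We check $\Lambda_{\mathbf k}$ for the four of sum $4$. Let $X$ act by $u_i\mapsto\sum_kt_k(i+k)u_{i+k}$, with coefficients $t_k'$ and $t_k''$ on the other branches. The table gives the conditions for $X$ to send each component into $\Pi$.

| $\mathbf k$ | Second component | Then the first component |
|---|---|---|
| $(4)$ | $t_1=t_2=0$ | $t_3=0,\ 2t_0=4t_0$ |
| $(3,1)$ | $t_1=0,\ t_0'=3t_0$ | $t_2=0,\ t_0'=2t_0$ |
| $(2,1,1)$ | $t_0'=t_0''=3t_0$ | $t_1=0,\ t_0'=2t_0$ |
| $(2,2)$ | $t_1'=0,\ 3t_0=2t_0'$ | $t_1=0,\ 2t_0=3t_0'$ |

In each row $X=0$, so $(*)$ holds. Every other $\Lambda_{\mathbf k}$ is the restriction of one of these to an invariant subspace, obtained by setting the last coordinates of some branches to zero. The induced action is that of the smaller types. So $(*)$ is solvable exactly for the small partitions, and $\Lambda_{\mathbf k}$ is a solution. This gives item 2.

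*Suppose $\ell\ge2$.* Let $V'$ be the subspace where all the $w$-coordinates vanish. By (8) it is invariant, with the same action as for $\ell=0$. So the nonzero numbers $m_i-1$ must form a small partition. For the map in item 4, the matrices $M$ in (8) produce all of $\operatorname{Hom}(V/V',\mathbb C^2)$. Hence that map satisfies $(*)$.

*Suppose $\ell=1$.* Write $w_i=w_{1,i}$. Let $V'$ be defined by $w_i=0$ for $i\ge2$ on every branch. By (8) it is invariant, and each $w_1$ behaves like the coordinate of an additional branch $A_1$ with $\ell=0$. So the nonzero numbers $m_i-1$, together with $r$ ones, must form a small partition.

Since $n=\sum(2m_i-1)-3\ge1$, the possible lists $(m_i)$ are $(3)$, $(4)$, $(2,1)$ and $(3,1)$. The map in item 3 restricts to the corresponding $\Lambda_{\mathbf k}$. On the first branch, $\nu=y^k$ and $M=y^{k+1}$ produce $(w_{k+2},w_{k+3})$ and $(w_{k+2},w_{k+2})$ for all $k\ge0$. These span $\operatorname{Hom}(V/V',\mathbb C^2)$, so $(*)$ holds.

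**Simplicity.** Multigerms in a small deformation have corank one and codimension at most two. If $n>p$, they again have types $A$, $D$ or $E$. Only finitely many lists of such types satisfy $\dim V\le p+2$.

Each list gives at most one stable class [Ma] and finitely many classes of codimension two. It gives at most one class of codimension one: by Theorem 1, (5) and Lemmas 8 and 9, a core with $\tau=1$ has $r=d=0$. So only finitely many classes occur. ∎

## 8. Proof of Theorem 4

Since $(s-1)p\le3$ and $p\ge4$, we have $s=1$. By Theorem 1 and Lemma 7(3), it suffices to classify the cores with $\tau(H)=3$.

For a branch $A_{m-1}$, Section 6 gives a basis $\eta_0,\dots,\eta_{m-2}$ of $L$. Give $u_i$ weight $i$. Then $\eta_j$ is homogeneous of weight $j$, and $\eta_ju_i\equiv(i+j)u_{i+j}$ modulo $\mathfrak m^2$. For $m=3$ we can take
$$\eta_1=3u_3\partial_{u_2}-\tfrac23u_2^2\partial_{u_3},$$
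because $\eta_1P=3yP-(y^2+\tfrac23u_2)\partial_yP$. Give the free variables weight $1$, and let $F_k$ be the ideal of functions of weighted order at least $k$.

Put $q=H(0,\cdot)\in\mathfrak m^3$. If $d\ge2$, then $\tau(q)\ge1+\binom{d+1}2\ge4$. So $d\le1$. As $\lambda\in\lambda\mathfrak g$, inequality (5) gives $\tau(q)+\sum e_i\le3$. If $r=0$, then $H\sim z^4$. Four cases remain.

**Case 1: $d=1$, $q=z^3$, one branch, $e=1$.** Here $H\in F_3$.

Suppose $m\ge3$. There are seven monomials of weight at most three. Modulo $F_4$, the ideal $T(H)$ is spanned by $\partial_zH$, $z\partial_zH$ and $\eta_0H$, because $3H\equiv z\partial_zH+\eta_0H$. This gives $\tau\ge4$.

So $m=2$, and
$$H\equiv z^3+\epsilon_1zu_2+\epsilon_2u_2^2\pmod{u_2\mathfrak m^2}.$$
If $\epsilon_1=0$, then $T(H)\subset\mathfrak m^2$, and its quadratic parts span at most two dimensions. Again $\tau\ge4$. If $\epsilon_1\ne0$, Nakayama's lemma gives $T^0(H)=(zu_2,u_2^2,z^3)$. By Lemma 6, $H\sim zu_2+z^3$. This model has $T=(zu_2,z^3,u_2+3z^2)$, of colength three.

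**Case 2: $d=0$, one branch, $e=1$.** If $m=2$, then $\tau(H)$ is the order of $H$, so $H\sim u_2^3$.

Let $m\ge3$. Scale $H$, and use the flows of $\eta_1,\eta_2,\dots$ in turn to reduce its linear part to $u_3$. Then $H\equiv u_3+\epsilon u_2^2$ modulo $\mathfrak m^2\cap F_5$.

For $i\ge3$ we have $u_i\in T(H)+\mathfrak m^2$. So if an element of $T(H)\cap\mathfrak m^2$ has a nonzero $u_2^2$ term, then $\tau=2$. If $m=3$, then $\eta_1H$ is such an element. If $\epsilon\ne0$, so is $\eta_0H-3H$. Hence $m\ge4$ and $\epsilon=0$.

It follows that $T(H)\subset(u_3,\eta_1u_3)+F_5$. This ideal has colength three, so equality holds. Equality also holds for $H=u_3+u_2^3$, because then $\eta_0H-3H=3u_2^3$. Apply Lemma 6.

**Case 3: $d=0$, one branch, $e=2$.** Here $m\ge3$ and $H\in F_4$. Modulo $F_5$, the ideal $T(H)$ is spanned by $H$. If $m\ge4$, there are five monomials of weight at most four, so $\tau\ge4$.

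If $m=3$, then $\tau=3$ means $T(H)=\mathfrak m^2$. This holds for $H=u_2^2+u_3^2$, because $\eta_0H=4u_2^2+6u_3^2$ and $\eta_1H\equiv6u_2u_3$ modulo $\mathfrak m^3$. Apply Lemma 6.

**Case 4: $d=0$, two branches, $e_1=e_2=1$.** Now $\tau=3$ means that $T(H)$ equals
$$J=(u_i,u_i':i\ge3)+\mathfrak m^2.$$
So there is at most one class for each pair $m\ge m'$. The space $J/\mathfrak mJ$ has dimension $m+m'-1$. This is also the number of generators $H,\eta_jH,\eta_j'H$ of $T(H)$, so these must be independent in $J/\mathfrak mJ$.

If $m\ge4$, then $\eta_{m-2}H\in\mathfrak m^2\cap F_5\subset\mathfrak mJ$. If $m=m'=2$, then $\eta_0H+\eta_0'H-4H\in\mathfrak mJ$. This leaves $(m,m')=(3,2)$ and $(3,3)$.

For the two listed cores, $\eta_1H\equiv-\frac23u_2^2$ modulo $\mathfrak mJ$, and likewise for $\eta_1'H$ when $m'=3$. The coefficient matrices of $H,\eta_0H,\eta_0'H$ with respect to the three monomials of $H$ are
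$$\begin{pmatrix}1&1&1\\3&2&0\\0&2&4\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}1&1&1\\3&0&2\\0&3&2\end{pmatrix}.$$
Their determinants are $2$ and $-3$. So both cores have $\tau=3$.

**No repetitions.** Define $\Theta$ as in Section 7. In the last four rows of the table, the branches with $\kappa_i(\Theta)\ne0$ are exactly those of the core, and their types determine the core. In the first two rows there are no such branches. The image of $(\kappa_1,\dots,\kappa_r)$ is $\ker\lambda$. It contains one of the $V_i$ in the second row, but not in the first.

**Failure of splitting.** Suppose that a sum of elementary models $h_j$ has $\tau=3$. Its ideal $T$ lies in the ideal generated by the $T(h_j)$, so $\prod\tau(h_j)\le3$. By Lemma 9, at most one branch is degenerate. A nondegenerate branch has $\kappa_i(\Theta)=0$. But in the last two rows, two branches have $\kappa_i(\Theta)\ne0$. So these classes are not given by such sums. ∎
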